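\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\M}{\mathbb M}
\newcommand{\T}{\mathcal T}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\ran}{ran}

\title[No Lipschitz retractions onto separable subspaces]{A Banach space with no Lipschitz retraction onto an infinite-dimensional separable subspace}
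\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct a nonseparable Banach space of cardinality continuum in which no infinite-dimensional separable subspace is a Lipschitz retract, or even a uniform retract. This is the Banach space version of a metric example of H\'ajek and Quilis. We also extend their example to every infinite cardinal $\kappa$, with the optimal density character $\kappa^+$, in such a way that the Lipschitz-free space fails the Separable Complementation Property. In particular, there are Lipschitz-free spaces which are not Plichko.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{retraction} of a metric space $M$ onto a subset $S$ is a map $R\colon M\to S$ which fixes each point of $S$. The set $S$ is a \emph{Lipschitz retract} of $M$ if $R$ can be chosen Lipschitz, and a \emph{uniform retract} if $R$ can be chosen uniformly continuous. We write $\dens M$ for the density character of $M$ and $\mathfrak c$ for the continuum. Banach spaces are real, and their subspaces are linear and closed.

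P. H\'ajek and A. Quilis \cite{HQ22b} built a complete metric space of cardinality $\mathfrak c$ whose only separable Lipschitz retracts are singletons. Their motivation came from Banach spaces, where they left open whether separable Lipschitz retracts are always abundant or can be as scarce as complemented subspaces. Our main result shows that the second alternative occurs.

\begin{thmx}\label{thmA}
Let $\lambda$ be a cardinal with $\omega_1\le\lambda\le\mathfrak c$. There is a Banach space $Y$ of density character $\lambda$, and hence of cardinality $\mathfrak c$, such that no infinite-dimensional subspace $E\subset Y$ with $\dens E<\lambda$ is a uniform retract of $Y$. In particular, no infinite-dimensional separable subspace of $Y$ is a Lipschitz retract of $Y$.
\end{thmx}

Segments and finite-dimensional subspaces are Lipschitz retracts of any Banach space, and every subspace is a continuous retract by the Bartle--Graves theorem. Thus the restrictions in Theorem \ref{thmA} cannot be dropped.

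We now describe the earlier work. Spaces without infinite-dimensional separable \emph{complemented} subspaces are well known: $\ell_\infty$ \cite{Lin67}, the nonseparable hereditarily indecomposable space of \cite{AT04}, and the $C(K)$ spaces of \cite{KSS18}. The nonlinear situation is different. Every infinite-dimensional $C(K)$ contains $c_0$, which is an absolute Lipschitz retract \cite{Lin64}. In fact every separable subset of $C(K)$ lies in a separable subspace which is a Lipschitz retract \cite{HQ22a}.

A subspace $E\subset Y$ is \emph{locally complemented} if the canonical embedding $E\to E^{**}$ extends to a bounded linear operator $Y\to E^{**}$. Every separable subspace is contained in a separable locally complemented one \cite{HM82}. This ties our subject to the question of J. Lindenstrauss \cite{Lin64}, whether a Banach space must be a Lipschitz retract of its bidual. N. Kalton \cite{Kal11} gave a nonseparable counterexample, using a renorming that goes back to Y. Benyamini. Recently J. Su\'arez \cite[Section 8]{Sua26} combined this renorming with Kalton's property $\mathcal Q$ \cite{Kal07} to obtain a separable $\mathcal L_\infty$-space which is not a uniform retract of its bidual. This is the result closest to ours. It excludes retractions onto one separable subspace, whereas Theorem \ref{thmA} has to exclude all infinite-dimensional ones at once. As a consequence we obtain a hereditary counterexample to the question of Lindenstrauss (Corollary \ref{hereditary}).

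Our second result concerns metric spaces and their Lipschitz-free spaces. Recall that the free space $\F(M)$ of a pointed metric space is spanned by an isometric copy $\delta(M)$ of $M$, and that each Lipschitz map $f$ from $M$ into a Banach space which vanishes at the base point factors as $\widehat f\circ\delta$, with $\widehat f$ linear and bounded. A Banach space has the \emph{Separable Complementation Property} (SCP) if each separable subspace lies in a separable complemented one. Plichko spaces have the SCP. The problem of finding a free space which is not Plichko, or which fails the SCP, is raised in \cite{HQ22b}; see also \cite{GMQ23}.

\begin{thmx}\label{thmB}
For every infinite cardinal $\kappa$ there is a complete metric space $M$ with $\dens M=\kappa^+$ such that:
\begin{enumerate}[label=(\roman*)]
\item every Lipschitz map $M\to M$ whose range has density character at most $\kappa$ is constant;
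\item $\F(M)$ has a separable subspace which is contained in no complemented subspace of density character at most $\kappa$.
\end{enumerate}
\end{thmx}

For $\kappa=\omega$ the space $M$ has cardinality $\mathfrak c$, so (i) contains the theorem of \cite{HQ22b}, and (ii) solves the problem above. Statement (i) should be compared with \cite[Section 4]{HQ22a}, and with the large connected metric spaces with few continuous self-maps of V. Trnkov\'a \cite{Trn72}. The main point of Theorem \ref{thmB} is (ii). On the way we find, for each $\kappa$, a Banach space with a separable subspace that lies in no uniform retract, linear or not, of density character at most $\kappa$ (Proposition \ref{largeBanach}). We do not know whether Theorem \ref{thmA} itself holds for $\lambda>\mathfrak c$; our proof needs a countable norming set. All results are in ZFC.

The article is organized as follows. In Section 2 we study functions on the dyadic tree, with norms in the spirit of the James tree space and of the Pisier--Xu spaces \cite{PX87}, and we prove a concentration inequality on Kalton's interlacing graphs \cite{Kal07}. In Section 3 we define a conditional sum of Banach spaces and prove a rigidity property of its operators. The technique is that of W. T. Gowers and B. Maurey \cite{GM93}, in the mixed Tsirelson form of \cite{AF00,AT04}; special functionals which annihilate prescribed vectors appear in \cite{AM03,AH11}. We need a version for nonseparable summands and operators with values in the bidual, so we give full proofs. In Section 4 we define $Y$ as a diagonal subspace of such a sum, following \cite{DFJP74,AF00}. We show that each infinite-dimensional locally complemented subspace almost contains certain vectors, the \emph{anchors}, and that no small retract can do so. Section 5 contains the proof of Theorem \ref{thmB} and is independent of Sections 2--4. The Benyamini--Kalton renorming is used in Sections 4 and 5, where, as in \cite{Sua26}, it is played against concentration on interlacing graphs.

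Throughout, $\N=\{1,2,\dots\}$. For an infinite set $\M\subset\N$, we denote by $[\M]^k$ the set of increasing tuples $\bar p=(p_1,\dots,p_k)$ in $\M$. The tuples $\bar p,\bar q$ \emph{interlace} if $p_1<q_1<p_2<\dots<p_k<q_k$. The symbol $\mathbb E$ is the average over all choices of signs $\eps_l=\pm1$.

\section{Construction of the basic pieces: Functions on the dyadic tree}

\subsection{A scale of norms}
Fix $\lambda$ as in Theorem \ref{thmA} and a set $B\subset\{0,1\}^\N$ of cardinality $\lambda$. Let $\T$ be the set of nonempty finite sequences of zeros and ones, and put $\Omega=\T\cup B$. We write $|s|$ for the length of $s\in\T$, and $x|i$ for the initial segment of $x$ of length $i$. We write $s\preceq x$ if $s$ is an initial segment of $x$ or $s=x$, and put $[x]=\{s\in\Omega\colon s\preceq x\}$.

Declare the points of $\T$ isolated, and let the basic neighbourhoods of $b\in B$ be the sets $[b]\setminus S$ with $S\subset\T$ finite. Then $\Omega$ is locally compact, Hausdorff and scattered, and each $[x]$ is countable, compact and open. Put
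$$X=C_0(\Omega\times\N).$$
We have $\dens X=\lambda$, each $y\in X$ vanishes outside a countable set, and $\|y\|_\infty$ can be computed on $\T\times\N$. Since the underlying space is scattered, every infinite-dimensional subspace of a finite power $X^N$ contains an isomorphic copy of $c_0$ \cite{PS59}.

An \emph{atom} is a function $k^{-1/2}\mathbf 1_{[x]\times A}$, where $k\in\N$, $x\in\Omega$, and $A$ is a union of at most $k$ finite intervals of $\N$. Let $W\subset B_X$ be the absolutely convex hull of the atoms. For $r\in\N$, let $\Delta_r$ be the countable set of finite rational combinations $f=\sum a_{s,i}\delta_{(s,i)}$ of evaluations at points of $\T\times\N$ such that
$$\sum|a_{s,i}|\le 8^r\qquad\text{and}\qquad\sup_{w\in W}|f(w)|\le2^{-r}.$$
For $y\in X$ put $|y|_r=\sup_{f\in\Delta_r}f(y)$ and $\tn y=\sup_r|y|_r\in[0,\infty]$. Then
\begin{equation}\label{scale}
2^{-r}\|y\|_\infty\le|y|_r\le8^r\|y\|_\infty\quad(y\in X),\qquad |w|_r\le2^{-r}\quad(w\in W).
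\end{equation}
If $S\subset\T\times\N$ is finite and $|y|_r\le1$, the bipolar theorem in $\mathbb R^S$ places $y|_S$ in the closed convex hull of $2^rW|_S\cup8^{-r}[-1,1]^S$. Hence
\begin{equation}\label{approx}
\text{there is }w\in W\text{ with }|y-2^rw|\le2\cdot8^{-r}\text{ on }S.
\end{equation}

\begin{lemma}\label{estimates}
\begin{enumerate}[label=(\alph*)]
\item There is a constant $C$ such that $\mathbb E\|\sum_{l=1}^n\eps_ly_l\|_\infty\le Cn^{3/4}$ whenever $\tn{y_1},\dots,\tn{y_n}\le1$.
\item If $s_1\preceq t_1\preceq s_2\preceq\dots\preceq s_k\preceq t_k$ in $\T$ and $i_1,\dots,i_k\in\N$, then
$$\sum_{l=1}^k|y(s_l,i_l)-y(t_l,i_l)|\le6k^{1/4}\tn y\qquad(y\in X).$$
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Consider first atoms $w_l=k_l^{-1/2}\mathbf 1_{[x_l]\times A_l}$, $l\le n$. Those with $k_l>n$ contribute at most $\sqrt n$ to the norm, so suppose that all $k_l\le n$. The sets $\{l\colon s\preceq x_l\}$, $s\in\T$, are pairwise nested or disjoint, so there are at most $2n$ of them. There are at most $2n^2+1$ sets $\{l\colon i\in A_l\}$, $i\in\N$. Thus $(w_l(s,i))_{l\le n}$ takes at most $6n^3$ values, all in $[0,1]^n$. The usual bound for the maximum of subgaussian variables now gives, for arbitrary atoms,
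$$\mathbb E\Big\|\sum_{l=1}^n\eps_lw_l\Big\|_\infty\le\beta_n:=\sqrt n+\sqrt{2n\log(12n^3)}.$$
By convexity and symmetry in each variable, this holds for all $w_l\in W$. Applying \eqref{approx} on larger and larger sets $S$, we get $\mathbb E\|\sum\eps_ly_l\|_\infty\le2^r\beta_n+2n8^{-r}$. Choose $r$ with $n^{1/8}\le2^r\le2n^{1/8}$.

(b) The function $\mathbf 1_{[x]}$ changes its value at most once along a chain. So the sum is at most $1$ for atoms, and hence on $W$. If $\tn y\le1$, it is at most $2^r+4k8^{-r}$ by \eqref{approx}. Choose $r$ with $k^{1/4}\le2^r\le2k^{1/4}$.
\end{proof}

\subsection{Concentration along a branch}
For $b\in B$ and $\bar p\in[\N]^k$, put
$$v_{b,p}=\mathbf 1_{[b]\times[1,p]}\quad(p\in\N),\qquad v_{b,\bar p}=\frac1k\sum_{l=1}^kv_{b,p_l}\in W.$$
By the definition of the atoms,
\begin{equation}\label{smooth}
v_{b,\bar q}-v_{b,\bar p}\in k^{-1/2}W\qquad\text{whenever $\bar p,\bar q$ interlace.}
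\end{equation}
The next lemma says that functions which vanish on $\{b\}\times\N$ cannot imitate this behaviour.

\begin{lemma}\label{concentration}
Let $b\in B$, let $\M\subset\N$ be infinite, and let $\Phi\colon[\M]^k\to X$ satisfy $\sup_{\bar p}\tn{\Phi(\bar p)}<\infty$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\Phi(\bar p)(b,i)=0$ for all $\bar p$ and $i$;
\item $\Phi(\bar p)(b|i,i)\ge3/4$ whenever $i\le p_1$;
\item $\tn{\Phi(\bar p)-\Phi(\bar q)}\le\eta$ whenever $\bar p,\bar q$ interlace.
\end{enumerate}
Then $\eta\ge k^{-1/4}/12$.
\end{lemma}
\begin{proof}
All limits are taken along a fixed free ultrafilter on $\M$. Put
$$h(l,i)=\lim_{p_1}\dots\lim_{p_k}\Phi(\bar p)(b|l,i).$$
By (ii), $h(i,i)\ge3/4$ for all $i$. We claim that there is $i$ with $h(l,i)\ge1/2$ for all $l>i$. Otherwise we find $i_1<l_1<i_2<l_2<\dots$ with $h(i_\nu,i_\nu)-h(l_\nu,i_\nu)\ge1/4$ for every $\nu$. By Lemma \ref{estimates}(b), the sum of the first $N$ of these differences is $O(N^{1/4})$, a contradiction.

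Fix such an $i$, write $g(\bar p,l)=\Phi(\bar p)(b|l,i)$, and for $0\le\nu\le k$ put
$$c_\nu=\lim_{p_1}\dots\lim_{p_\nu}\ \lim_l\ \lim_{p_{\nu+1}}\dots\lim_{p_k}g(\bar p,l).$$
Then $c_0\ge1/2$. Also $c_k=0$, by (i) and the continuity of $\Phi(\bar p)$ at $(b,i)$. Given elements
$$l_1'<p_1<l_1<q_1<l_2'<p_2<l_2<q_2<\dots<l_k'<p_k<l_k<q_k$$
of $\M$, Lemma \ref{estimates}(b) applied to $\Phi(\bar p)-\Phi(\bar q)$ yields
$$\sum_{\nu=1}^k\Big|\big(g(\bar p,l_\nu)-g(\bar q,l_\nu)\big)-\big(g(\bar p,l_\nu')-g(\bar q,l_\nu')\big)\Big|\le6k^{1/4}\eta.$$
Take the iterated limit in these $4k$ variables, the largest one being innermost. The first bracket becomes $c_\nu-c_{\nu-1}$ and the second becomes $c_{\nu-1}-c_{\nu-1}=0$. Hence $1/2\le\sum_\nu|c_\nu-c_{\nu-1}|\le6k^{1/4}\eta$.
\end{proof}

\section{Construction of the ambient space: Conditional sums}

In this section $(X_n)_{n\in\N}$ is any sequence of Banach spaces, each with a countable symmetric $1$-norming set $D_n\subset B_{X_n^*}$. We also fix a countable $\mathbb Q$-linear subspace $\mathcal A$ of the algebraic direct sum $\bigoplus X_n$. Let $\mathcal D\subset\bigoplus X_n^*$ be the $\mathbb Q$-linear span of $\bigcup D_n$.

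For $H\subset\N$, let $P_H$ be the coordinate projection, acting on vectors or on functionals, and put $P_N=P_{[1,N]}$. The \emph{range} $\ran x$ of a finitely supported $x$ is the least interval containing its support. We write $x<y$ if $\ran x$ precedes $\ran y$. A sequence with $x_1<x_2<\dots$ is called \emph{successive}, or a \emph{block sequence}. Finally, $\|x\|_{\ell_1}$ is the sum of the norms of the coordinates of $x$.

\subsection{The norm}
Put $n_0=2$. For $j\ge1$ put $m_j=n_{j-1}^2$, and choose first $\alpha_j\in[3/4,1)$ and then $n_j\in\N$ so that
\begin{equation}\label{parameters}
(2n_{j-1})^{1-\alpha_j}\le2,\qquad n_j^{1-\alpha_j}\ge m_j^2.
\end{equation}
Then $m_j\ge4$, $n_j\ge m_j^8$, $\alpha_j\to1$ and $\log n_j/\log m_j\to\infty$.

A \emph{label} is a quadruple $\Lambda=(H,\phi,a,U)$, where $H\subset\N$ is finite, $\phi\in\mathcal D$, $a\in\mathcal A$, and $U$ is an open interval with rational endpoints. A functional $f$ \emph{fits} $\Lambda$ if $P_Hf=\phi$ and $f(a)\in U$. Outside $H$, a label records only an approximate value of $f$ at one vector. This is what will let us work in the bidual.

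There are countably many labels. So we may fix an injective map $\sigma$ which assigns to each odd $j$ and each finite, possibly empty, sequence of labels an even integer $\sigma(j,\Lambda_1,\dots,\Lambda_l)>j$. Let $\K$ and $\K_j$, $j\in\N$, be the smallest subsets of $\mathcal D$ with the following properties.
\begin{enumerate}[label=(K\arabic*)]
\item $\K$ contains all $D_n$ and all $\K_j$, and is closed under rational convex combinations.
\item If $j$ is even, $q\le n_j$, and $f_1<\dots<f_q$ are in $\K$, then $m_j^{-1}\sum_lf_l\in\K_j$.
\item Let $j$ be odd, $q\le n_j$, and $f_1<\dots<f_q$. Suppose that there are labels $\Lambda_1,\dots,\Lambda_q$ such that each $f_l$ fits $\Lambda_l$ and belongs to $\K_{\sigma(j,\Lambda_1,\dots,\Lambda_{l-1})}$. Then $\pm m_j^{-1}P_I\sum_lf_l\in\K_j$ for every interval $I$.
\end{enumerate}
By induction on the construction, these sets are symmetric and invariant under interval projections, and the coordinates of elements of $\K$ have norm at most $1$. For either parity of $j$, each element of $\K_j$ is $m_j^{-1}$ times a sum of at most $n_j$ successive elements of $\K$.

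Let $\Sigma$ be the completion of $\bigoplus X_n$ under $\|x\|=\sup_{f\in\K}f(x)$, and put $\|x\|_j=\sup_{f\in\K_j}f(x)$. Then
\begin{equation}\label{implicit}
\|x\|=\max\Big\{\sup_n\|x(n)\|,\ \sup_j\|x\|_j\Big\},\qquad\|x\|_j\le\|x\|_{\ell_1}/m_j,
\end{equation}
and interval projections are contractive. By the bipolar theorem, each $g\in B_{\Sigma^*}$ supported in a finite interval $I$ lies in the weak$^*$ closure of $P_I\K$. So for even $j$ and $q\le n_j$, (K2) gives
\begin{equation}\label{lower}
\Big\|\sum_{l=1}^qg_l\Big\|\le m_j,\qquad\Big\|\sum_{l=1}^qx_l\Big\|\ge\frac1{m_j}\sum_{l=1}^q\|x_l\|
\end{equation}
for all successive $g_l\in B_{\Sigma^*}$ and all successive $x_l\in\Sigma$. In particular, bounded block sequences in $\Sigma^*$ are weakly null.

\subsection{Upper estimates}

\begin{definition}
A block sequence $(x_k)_{k\in\N}$ is \emph{$C$-regular} if $\|x_k\|\le C$ for all $k$ and, for each $i$, we have $\|x_k\|_i\le C/m_i$ for all sufficiently large $k$.

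Vectors $x_1<\dots<x_{n_j}$ are \emph{$(C,j)$-rapid} if there are integers $j<j_1<\dots<j_{n_j}$ such that, for each $k$,
$$\|x_k\|\le C,\qquad\|x_k\|_i\le C/m_i\ \text{ for }i<j_k,\qquad\|x_1+\dots+x_{k-1}\|_{\ell_1}\le Cm_{j_k}.$$
\end{definition}

Choosing the numbers $j_k$ and the vectors alternately, we see that each tail of a $C$-regular sequence contains a $(C,j)$-rapid subsequence, for every $j$.

\begin{lemma}\label{basic}
Let $x_1<\dots<x_{n_j}$ be $(C,j)$-rapid, and put $z=\frac{m_j}{n_j}\sum_kx_k$.
\begin{enumerate}[label=(\alph*)]
\item We have $\|z\|\le4C$, and $\|z\|_i\le8C/m_{\min\{i,j\}}$ for $i\ne j$.
\item If $\|\sum_{k\in J}x_k\|_j\le2C$ for every interval $J$, then $\|z\|\le4C/m_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $x_J=\sum_{k\in J}x_k$. For every $i$ and every interval $J\subset[1,n_j]$,
\begin{equation}\label{high}
\|x_J\|_i\le2C+C|J|/m_i.
\end{equation}
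Indeed, each term with $j_k>i$ contributes at most $C/m_i$. The last term with $j_k\le i$ contributes at most $C$. By \eqref{implicit}, the terms before it contribute at most $C$ together.

Put $\theta=1/m_j$ in case (a) and $\theta=1/m_{j+1}$ in case (b), and let $\rho(J)=|J|^{\alpha_j}+\theta|J|$. Let $L$ be the least number such that $L\ge2C$ and $\|x_J\|\le L\rho(J)$ for all intervals $J$. The coordinates of $x_J$ have norm at most $C$. For $i\ge j$ we have $\|x_J\|_i\le2C\rho(J)$, by \eqref{high} and, in case (b), the hypothesis.

Let $i<j$ and $f=m_i^{-1}\sum_{l\le q}f_l\in\K_i$, with $q\le n_i$ and $f_l\in\K$ successive. Fewer than $n_i$ of the sets $\ran x_k$ meet two or more of the sets $\ran f_l$, and for those $k$ we use $|f(x_k)|\le C/m_i$. The indices $k\in J$ for which $\ran x_k$ meets only $\ran f_l$ form an interval $J_l$, and $|f(x_{J_l})|\le L\rho(J_l)/m_i$. We have obtained at most $2n_i$ disjoint subintervals of $J$, so concavity and \eqref{parameters} give
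\begin{equation}\label{low}
\|x_J\|_i\le\frac L{m_i}\Big((2n_i)^{1-\alpha_j}|J|^{\alpha_j}+\theta|J|\Big)\le\frac{2L}{m_i}\rho(J).
\end{equation}
By \eqref{implicit} we get $L\le\max\{2C,L/2\}$, so $L=2C$.

For $J=[1,n_j]$ we have $|J|^{\alpha_j}\le n_j/m_j^2$. Thus $\rho(J)\le2n_j/m_j$ in case (a) and $\rho(J)\le2n_j/m_j^2$ in case (b), which gives both bounds for $\|z\|$. The bound for $\|z\|_i$ follows from \eqref{low} if $i<j$ and from \eqref{high} if $i>j$.
\end{proof}

\begin{lemma}\label{regular}
\begin{enumerate}[label=(\alph*)]
\item The linear span of any normalized block sequence contains a $2$-regular block sequence $(e_k)$ with $1/2\le\|e_k\|\le1$.
\item Finitely supported functionals are norm dense in $\Sigma^*$. In particular, bounded block sequences in $\Sigma$ are weakly null.
\end{enumerate}
\end{lemma}
\begin{proof}
Call $x$ an \emph{$N$-average} if it is the mean of $N$ successive vectors of $B_\Sigma$. Between $N$ successive intervals and $n_i$ successive intervals there are at most $N+n_i$ intersecting pairs. So an $N$-average satisfies $\|x\|_i\le2/m_i$ whenever $n_i\le N$. Hence a block sequence of $N_k$-averages with $N_k\to\infty$ is $2$-regular.

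(a) Let $N\ge2$, and suppose that all $N$-averages formed in the span of some tail of the given sequence have norm less than $1/2$. By induction, the mean of $N^p$ terms of that tail has norm at most $2^{-p}$. Given an even $j$, take $p$ with $N^p\le n_j<N^{p+1}$. Then \eqref{lower} gives $2^p\le m_j$, so $n_j\le Nm_j^{\log_2N}$. This is false for large $j$. Hence we can choose successive $N_k$-averages of norm at least $1/2$ with $N_k\to\infty$.

(b) Otherwise there are $f\in\Sigma^*$ and a block sequence in $B_\Sigma$ on which $f\ge1$. Averaging, we may assume that the sequence is $2$-regular. Lemma \ref{basic} then gives, for every $j$, a vector $z$ with $\|z\|\le8$ and $f(z)\ge m_j$, which is impossible.
\end{proof}

\subsection{Rigidity of operators into the bidual}

\begin{proposition}\label{rigidity}
Let $E\subset Y\subset\Sigma$ be subspaces such that no $P_N$ is an isomorphism on $E$. Let $T\colon Y\to\Sigma^{**}$ be a bounded linear operator with $Te=e$ for all $e\in E$. Suppose that $(a_k)$ is a $C_0$-regular block sequence in $\mathcal A$, and that $y_k\in Y$ satisfy
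$$\|y_k-a_k\|\to0\qquad\text{and}\qquad\|P_N^{**}Ty_k\|\to0\ \text{ for every }N.$$
Then $\|Ty_k-y_k\|\to0$.
\end{proposition}
\begin{proof}
Put $Sy=Ty-y$. If the conclusion fails, we may assume that $\|Sy_k\|>2\delta>0$ for all $k$. We will find a vector $y$ of small norm such that $\|Sy\|$ is not small.

\medskip
\textbf{1. Correcting the vectors by elements of $E$.}
We have $\|P_N^{**}Sy_k\|\to0$ for each $N$. By Lemma \ref{regular}(b), there are finite intervals $I_k\supset\ran a_k$ with $\min I_k\to\infty$, and functionals $g_k\in B_{\Sigma^*}$ supported in $I_k$, such that $\langle Sy_k,g_k\rangle>\delta$.

The hypothesis on $E$ and a gliding hump argument give a normalized block sequence whose distances to $E$ are summable. A vector of norm at most $1$ in its span has coefficients bounded by $1$. So Lemma \ref{regular}(a) provides a $2$-regular block sequence $(e_k)$ with $\|e_k\|\ge1/2$ and $\dist(e_k,E)\to0$. Choose $\phi_k\in\K$ supported in $\ran e_k$ with $\phi_k(e_k)\ge1/4$.

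The sequences $(y_k)$, $(g_k)$ and $(\phi_k)$ are weakly null. Passing to subsequences, and selecting the terms $(y_k,a_k,g_k)$ and $(e_k,\phi_k)$ alternately, we can arrange that $I_1<\ran e_1<I_2<\ran e_2<\dots$, that $\sum_k\big(\|y_k-a_k\|+4C_0\dist(e_k,E)\big)<1$, and that
\begin{equation}\label{cross}
\sum_{k\ne k'}|\langle Sy_k,g_{k'}\rangle|+\sum_{k,k'}|\langle Sy_k,\phi_{k'}\rangle|\le1.
\end{equation}
Put
$$x_k=a_k-\frac{g_k(a_k)}{\phi_k(e_k)}\,e_k,\qquad h_k=\frac{g_k+\phi_k}2.$$
Then $(x_k)$ is a $C$-regular block sequence with $C=9C_0$, and $h_k(x_{k'})=0$ for all $k,k'$. Since $S$ vanishes on $E$, there are $\tilde y_k\in Y$ with
\begin{equation}\label{perturb}
S\tilde y_k=Sy_k,\qquad\sum_k\|\tilde y_k-x_k\|\le1.
\end{equation}

\medskip
\textbf{2. Choosing the labels.}
Fix an odd $j$. We define sets $G_1<\dots<G_{n_j}$ and labels $\Lambda_1,\dots,\Lambda_{n_j}$ recursively. At step $l$, put $j_l=\sigma(j,\Lambda_1,\dots,\Lambda_{l-1})$. Choose a set $G_l$ of $n_{j_l}$ indices, after the previous ones, such that $(x_k)_{k\in G_l}$ is $(C,j_l)$-rapid. Put
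$$z_l=\frac{m_{j_l}}{n_{j_l}}\sum_{k\in G_l}x_k,\qquad f_l=\frac1{m_{j_l}}\sum_{k\in G_l}h_k.$$
Let $\Lambda_l=(H,\phi,a,U)$, where
$$H=\bigcup_{k\in G_l}\ran e_k,\qquad\phi=P_Hf_l=\frac1{2m_{j_l}}\sum_{k\in G_l}\phi_k,\qquad a=\frac{m_{j_l}}{n_{j_l}}\sum_{k\in G_l}a_k,$$
and $U$ contains $f_l(a)$ and has length at most $2^{-l}$. There are infinitely many choices of $U$, and $\sigma$ is injective. So we may require that $j_{l+1}>j_l$ and $8Cm_{j_{l+1}}\ge\|z_1+\dots+z_l\|_{\ell_1}$.

By Lemma \ref{basic}(a), the vectors $z_1<\dots<z_{n_j}$ are $(8C,j)$-rapid. With the notation of step $l$, the vector $z_l-a$ is supported in $H$ and $f_l(z_l)=0$. Therefore
\begin{equation}\label{fits}
|f(z_l)|=|f(a)-f_l(a)|\le2^{-l}\qquad\text{whenever $f$ fits $\Lambda_l$.}
\end{equation}

\medskip
\textbf{3. The upper estimate.}
We check the hypothesis of Lemma \ref{basic}(b) for $(z_l)$. Consider an element $\pm m_j^{-1}P_I\sum_{l'}f'_{l'}$ of $\K_j$ as in (K3), with labels $\Lambda'_{l'}$, and put $j'_{l'}=\sigma(j,\Lambda'_1,\dots,\Lambda'_{l'-1})$.

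If $j'_{l'}\ne j_l$, then $|P_If'_{l'}(z_l)|\le8C/m_{j+1}$ by Lemma \ref{basic}(a), as both integers exceed $j$. There are at most $n_j^2=m_{j+1}$ such pairs $(l',l)$, so they contribute at most $8C$ in total.

If $j'_{l'}=j_l$, then $l'=l$ and $\Lambda'_\nu=\Lambda_\nu$ for all $\nu<l$. Let $l_0$ be the largest such $l$. For $l<l_0$ the functional $f'_l$ fits $\Lambda_l$, and $P_If'_l$ equals $0$ or $f'_l$ with at most two exceptions. These exceptions and $l_0$ contribute at most $4C$ each, and the other indices contribute at most $1$ together, by \eqref{fits}.

We may assume $C\ge1$. Then $\|\sum_{l\in J}z_l\|_j\le21C/m_j\le16C$ for every interval $J$. Lemma \ref{basic}(b) shows that $z=\frac{m_j}{n_j}\sum_lz_l$ has norm at most $32C/m_j$. Let $y\in Y$ be obtained from $z$ by replacing each $x_k$ with $\tilde y_k$. By \eqref{perturb},
\begin{equation}\label{small}
\|y\|\le\frac{32C}{m_j}+\frac{m_j}{n_j}.
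\end{equation}

\medskip
\textbf{4. The lower estimate.}
Put $f=m_j^{-1}\sum_lf_l$. Replace each of the finitely many $g_k$ which occur in $f$ by an element of $P_{I_k}\K$ that is weak$^*$ close to it. The modified $f_l$ belongs to $\K_{j_l}$ by (K1) and (K2). It still fits $\Lambda_l$, because its part on $H$ is unchanged and $U$ is open. Thus $f$ lies in the weak$^*$ closure of $\K_j$, and $\|f\|\le1$. By \eqref{cross} and \eqref{perturb},
$$\|Sy\|\ge\langle Sy,f\rangle\ge\frac1{n_j}\sum_{l=1}^{n_j}\frac1{n_{j_l}}\sum_{k\in G_l}\frac{\langle Sy_k,g_k\rangle}2-\frac1{n_j}\ge\frac\delta2-\frac1{n_j}.$$
For large odd $j$, this and \eqref{small} contradict the boundedness of $S$.
\end{proof}

\section{Construction of the Banach space $Y$}

\subsection{The diagonal subspace and its anchors}
We return to the space $X$ of Section 2. Define $Q\colon X\to\ell_\infty(\T)$ by $Qy(s)=y(s,|s|)$. For $s\in\T$ put $u_s=\mathbf 1_{[s]\times[1,|s|]}\in W$. Observe that
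\begin{equation}\label{sameQ}
Qu_{b|p}=\mathbf 1_{[b|p]}=Qv_{b,p}\qquad(b\in B,\ p\in\N).
\end{equation}

Identify $\N$, by any bijection, with the set of pairs $(c,r)$ with $c\in\N$ and $r\in\N\cup\{0\}$. Let $X_{(c,r)}$ be the space $X$ with the equivalent norm
$$\max\{\|Qy\|_\infty,\ 2^{-c}\|y\|_\infty\}\ \text{ if }r=0,\qquad 2^{-c}|y|_r\ \text{ if }r\ge1.$$
The first of these is the Benyamini--Kalton renorming. Each of these norms is given by a countable symmetric set of functionals, which we take as $D_{(c,r)}$. Let $\iota_cy$ be the vector with $y$ in the coordinate $(c,0)$ and zero elsewhere. Let $\mathcal A$ be the $\mathbb Q$-linear span of $\{\iota_cu_s\colon c\in\N,\ s\in\T\}$, and let $\Sigma$ be the space built from these data in Section 3. We define
$$Y=\{x\in\Sigma\colon x(c,r)=x(c,0)\text{ for all }c,r\},$$
and $\pi_c\colon Y\to X$ by $\pi_cx=x(c,0)$. Then
\begin{equation}\label{pic}
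\tn{\pi_cy}\le2^c\|y\|\qquad(y\in Y).
\end{equation}

For $w$ in the linear span of $W$, let $J_cw$ have the value $w$ in all coordinates $(c,r)$, $r\ge0$, and zero elsewhere. By \eqref{scale} we have $J_cw\in Y$ and
\begin{equation}\label{Jc}
\|\iota_cw\|\le1,\qquad\|J_cw-\iota_cw\|\le2^{-c}\qquad(w\in W).
\end{equation}
The vectors $J_1v_{b,1}$, $b\in B$, are $1/2$-separated, and $\dens\Sigma=\lambda$. Hence $\dens Y=\lambda$.

For each even $j$ choose a set $F_j$ of $n_j$ integers greater than $j$, in such a way that the sets of coordinates $F_j\times\{0\}$ are successive. For $\eps\in\{-1,1\}^{F_j}$ put
$$V_{j,\eps}=\frac{m_j}{n_j}\sum_{c\in F_j}\eps_cJ_c,\qquad V^0_{j,\eps}=\frac{m_j}{n_j}\sum_{c\in F_j}\eps_c\iota_c.$$
The vectors $V_{j,\eps}u_s\in Y$ are the \emph{anchors}.

By \eqref{implicit}, any $n_j$ vectors of norm at most $C$ which are supported on distinct single coordinates are $(C,j)$-rapid. So Lemma \ref{basic}(a) and \eqref{Jc} give, for $w\in W$ and $i<j$,
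\begin{equation}\label{V0}
\|V^0_{j,\eps}w\|\le4,\qquad\|V^0_{j,\eps}w\|_i\le8/m_i,\qquad\|V_{j,\eps}w-V^0_{j,\eps}w\|\le2^{-j}.
\end{equation}
If in addition $Qw=0$, we can use $C=2^{-j}$. Hence, for $w\in W$,
\begin{equation}\label{V}
\|V_{j,\eps}w\|\le5,\qquad\text{and}\qquad\|V_{j,\eps}w\|\le5\cdot2^{-j}\ \text{ if }Qw=0.
\end{equation}

We say that a subspace $E\subset Y$ is \emph{anchored} if
$$d_j(E):=\sup_{s\in\T}\ \min_{\eps}\ \dist(V_{j,\eps}u_s,E)$$
tends to $0$ as $j\to\infty$ through the even integers.

\subsection{Reduction to anchored subspaces}

\begin{proposition}\label{anchored}
Every infinite-dimensional locally complemented subspace $E$ of $Y$ is anchored.
\end{proposition}
\begin{proof}
For each $N$, the norm $\|P_Ny\|$ of $y\in Y$ is dominated by a sum of finitely many terms $\|\pi_cy\|_\infty$. By \eqref{pic} and Lemma \ref{estimates}(a), there is $C_N\ge1$ such that
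\begin{equation}\label{type}
\mathbb E\Big\|P_N^{**}\sum_{l=1}^n\eps_l\xi_l\Big\|\le C_Nn^{3/4}
\end{equation}
for all $n$ and all $\xi_1,\dots,\xi_n\in B_Y$. By Goldstine's theorem and weak$^*$ lower semicontinuity, \eqref{type} also holds for $\xi_l$ in the unit ball of $Y^{**}\subset\Sigma^{**}$.

Suppose that some $P_N$ is an isomorphism on $E$. Then $E$ embeds in $X^N$, so it contains $c_0$, and hence the spaces $\ell_1^n$ uniformly. This contradicts \eqref{type}. Thus $E$ satisfies the hypothesis of Proposition \ref{rigidity}.

Let $T\colon Y\to E^{**}=E^{\perp\perp}\subset Y^{**}$ be a bounded linear operator which fixes $E$. Consider on $Y^{**}$ the seminorm
$$\tau(\xi)=\sum_N2^{-N}C_N^{-1}\|P_N^{**}\xi\|.$$
For each even $j$ take an arbitrary $s_j\in\T$. Since $\|TJ_cu_{s_j}\|\le2\|T\|$, inequality \eqref{type} provides signs $\eps(j)$ such that $y_j=V_{j,\eps(j)}u_{s_j}$ satisfies
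$$\tau(Ty_j)\le2\|T\|\,m_jn_j^{-1/4}\le2\|T\|/m_j.$$
Therefore $\|P_N^{**}Ty_j\|\to0$ for each $N$. By \eqref{V0}, the vectors $a_j=V^0_{j,\eps(j)}u_{s_j}\in\mathcal A$ form an $8$-regular block sequence with $\|y_j-a_j\|\to0$. As $Ty_j$ annihilates $E^\perp$, Proposition \ref{rigidity} gives
$$\dist(y_j,E)\le\|Ty_j-y_j\|\to0.$$
Since the nodes $s_j$ were arbitrary, $d_j(E)\to0$.
\end{proof}

\subsection{Maps which fix an anchored subspace}

\begin{proposition}\label{obstruction}
If a uniformly continuous map $R\colon Y\to Y$ fixes every point of an anchored subspace $E$, then $\dens R(Y)=\lambda$.
\end{proposition}
\begin{proof}
Suppose that $\dens R(Y)<\lambda$. Elements of $X$ vanish outside countable sets and $\lambda$ is uncountable, so there is $b\in B$ such that
\begin{equation}\label{free}
(\pi_cRy)(b,i)=0\qquad\text{for all }y\in Y\text{ and }c,i\in\N.
\end{equation}
By uniform continuity there is $L$ with $\|Rx-Ry\|\le L(\|x-y\|+1)$ for all $x,y\in Y$. For $k\in\N$ put $R_ky=R(ky)/k$. This map fixes $E$, and
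\begin{equation}\label{Rk}
\|R_kx-R_ky\|\le L\|x-y\|+\frac Lk,\qquad\|R_ky-y\|\le(L+1)\dist(y,E)+\frac Lk.
\end{equation}

Fix an even $j$ with $d_j(E)+10\cdot2^{-j}\le1/(8L+8)$. There are finitely many choices of signs, so we can find $\eps$ and an infinite set $\M\subset\N$ such that $V=V_{j,\eps}$ satisfies $\dist(Vu_{b|p},E)\le d_j(E)$ for all $p\in\M$. By \eqref{sameQ}, the function $(v_{b,p}-u_{b|p})/2$ lies in $W\cap\ker Q$. Hence \eqref{V} gives $\dist(Vv_{b,p},E)\le1/(8L+8)$ for $p\in\M$. The same bound holds for averages of these vectors. So, by \eqref{Rk}, for all $k\ge8L$,
\begin{equation}\label{almostfixed}
\|R_kVv_{b,\bar p}-Vv_{b,\bar p}\|\le1/4\qquad(\bar p\in[\M]^k).
\end{equation}

Define $U\colon Y\to X$ by $U=m_j^{-1}\sum_{c\in F_j}\eps_c\pi_c$. Then $UVw=w$ for $w\in W$. By \eqref{lower} we have $\|QUy\|_\infty\le\|y\|$. By \eqref{pic} we have $\tn{Uy}\le A\|y\|$, where $A$ depends only on $j$. Consider
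$$\Phi(\bar p)=UR_kVv_{b,\bar p}\qquad(\bar p\in[\M]^k).$$
This map is bounded for $\tn{\cdot}$, and it satisfies condition (i) of Lemma \ref{concentration} by \eqref{free}. By \eqref{almostfixed} we have $\|Q\Phi(\bar p)-Qv_{b,\bar p}\|_\infty\le1/4$. Since $v_{b,\bar p}(b|i,i)=1$ for $i\le p_1$, condition (ii) holds. Finally, \eqref{smooth}, \eqref{V} and \eqref{Rk} give (iii) with $\eta=6ALk^{-1/2}$. The lemma yields
$$6ALk^{-1/2}\ge k^{-1/4}/12\qquad\text{for all }k\ge8L,$$
which is absurd.
\end{proof}

\subsection{Proving the main result}

\begin{proof}[Proof of Theorem \ref{thmA}]
Let $E$ be an infinite-dimensional subspace of $Y$ which is a uniform retract of $Y$. By a theorem of Lindenstrauss (\cite{Lin64}; see also \cite[Chapter 7]{BL00}), a subspace of a Banach space which is a uniform retract is locally complemented. Hence $E$ is anchored by Proposition \ref{anchored}, and $\dens E=\lambda$ by Proposition \ref{obstruction}.
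\end{proof}

\begin{corollary}\label{hereditary}
There is an infinite-dimensional separable Banach space in which no infinite-dimensional locally complemented subspace $E$ is a uniform retract of $E^{**}$.
\end{corollary}
\begin{proof}
By \cite{HM82}, $Y$ has an infinite-dimensional separable locally complemented subspace $Y_0$. If $E$ is locally complemented in $Y_0$, then it is locally complemented in $Y$. A uniformly continuous retraction $E^{**}\to E$, composed with the operator $Y\to E^{**}$, would therefore contradict Theorem \ref{thmA}.
\end{proof}

\begin{corollary}
The space $\F(Y)$ fails the SCP.
\end{corollary}
\begin{proof}
The closed linear span $E$ of the anchors is separable and anchored. Let $\beta\colon\F(Y)\to Y$ be the linearization of the identity. If $P$ is a bounded projection of $\F(Y)$ whose range contains $\delta(E)$, then $\beta\circ P\circ\delta$ is Lipschitz and fixes $E$. By Proposition \ref{obstruction}, the range of $P$ is not separable.
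\end{proof}

\section{Construction of the metric spaces: Arbitrary density characters}

Fix an infinite cardinal $\kappa$. For an ordinal $\alpha$, let $T_\alpha$ be the tree of nonempty finite strictly decreasing sequences of ordinals less than $\alpha$. The role of the set $B$ is now played by the following form of the boundedness principle for well-founded trees (compare \cite{Bou80}).

\begin{lemma}\label{pigeonhole}
Let $\chi$ be a colouring of $T_{\kappa^+}$ with at most $\kappa$ colours. There is a sequence of colours $(\gamma_n)$ such that, for each $N$, some $t\in T_{\kappa^+}$ of length $N$ satisfies $\chi(t|n)=\gamma_n$ for all $n\le N$.
\end{lemma}
\begin{proof}
We choose the colours recursively, so that for each $N$ the last entries of such sequences $t$ are unbounded in $\kappa^+$. Given $\gamma_1,\dots,\gamma_N$ and $\alpha<\kappa^+$, take such a $t$ with last entry greater than $\alpha$ (the empty sequence if $N=0$) and append $\alpha$ to it. Since $\kappa^+$ is regular, the resulting sequences have the same colour $\gamma_{N+1}$ for unboundedly many $\alpha$.
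\end{proof}

\subsection{A Banach space built on well-founded trees}
A Banach space is \emph{stable} if $\lim_{m,\mathcal U}\lim_{n,\mathcal V}\|x_m-y_n\|=\lim_{n,\mathcal V}\lim_{m,\mathcal U}\|x_m-y_n\|$ for all bounded sequences and all ultrafilters $\mathcal U,\mathcal V$ on $\N$. We use two known facts.
\begin{enumerate}[label=(S\arabic*)]
\item An $\ell_1$-sum of stable spaces is stable \cite{KM81}.
\item Let $f$ be a bounded map from $[\N]^k$ into a stable space, with $\|f(\bar p)-f(\bar q)\|\le\eta$ whenever $\bar p,\bar q$ interlace. Then $\inf\{\|f(\bar p)-f(\bar q)\|\colon p_k<q_1\}\le\eta$. Indeed, the iterated limit of $\|f(\bar p)-f(\bar q)\|$ does not depend on how the variables $p_l$ are shuffled with the variables $q_l$ (\cite{Ray83}; see also \cite[Chapter 9]{BL00} and \cite{Kal07}).
\end{enumerate}

Let $Z_\alpha$ be the completion of $c_{00}(T_\alpha)$ under
$$\|z\|=\sup\Big\{\sum_{t\in A}|z(t)|\colon A\subset T_\alpha\text{ is an antichain}\Big\}.$$
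Then $Z_0=\{0\}$, and $Z_\alpha$ is the $\ell_1$-sum of the spaces $\mathbb R\oplus_\infty Z_\beta$, $\beta<\alpha$. By (S1) and induction, each $Z_\alpha$ is stable. Let $(e_t)$ be the unit vectors. Define contractions $G\colon Z_{\kappa^+}\to c_0$ and $S_t\colon c_0\to Z_{\kappa^+}$, $t\in T_{\kappa^+}$, by
$$Gz(n)=\sum_{|t|=n}z(t),\qquad S_tx=\sum_{n\le|t|}x(n)e_{t|n}.$$
If $x$ is supported in $[1,|t|]$, then $GS_tx=x$, and $S_tx$ does not change when $t$ is extended. Put $\|z\|_{(j)}=\max\{\|Gz\|_\infty,\|z\|/j\}$, and
$$Z=\Big(\bigoplus_{j\in\N}(Z_{\kappa^+},\|\cdot\|_{(j)})\Big)_{\ell_1},\qquad Z'=\Big(\bigoplus_{j\in\N}(Z_\omega,\|\cdot\|_{(j)})\Big)_{\ell_1}.$$
Then $\dens Z=\kappa^+$, and $Z'$ is a separable subspace of $Z$.

\begin{proposition}\label{largeBanach}
Let $\varphi\colon Z\to Z$ and $L\ge1$ satisfy $\|\varphi(x)-\varphi(y)\|\le L(\|x-y\|+1)$ for $x,y\in Z$, and $\|\varphi(x)-x\|\le L$ for $x\in Z'$. Then $\dens\varphi(Z)>\kappa$. In particular, no uniform retract of $Z$ of density character at most $\kappa$ contains $Z'$.
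\end{proposition}
\begin{proof}
Suppose that $\dens\varphi(Z)\le\kappa$. Fix integers $j\ge32L$ and $k\ge16jL$. For $z$ in the $j$-th summand of $Z$, let $\psi(z)\in Z_{\kappa^+}$ be the $j$-th coordinate of $\varphi(kz)/k$. Then $\|\psi(x)-\psi(y)\|_{(j)}\le L(\|x-y\|_{(j)}+1/k)$, and $\|\psi(x)-x\|_{(j)}\le L/k$ on $Z_\omega$.

For $\bar p\in[\N]^k$ put $x_{\bar p}=\frac1k\sum_l\mathbf 1_{[1,p_l]}\in B_{c_0}$. The distance $\|x_{\bar p}-x_{\bar q}\|_\infty$ is $1/k$ if $\bar p,\bar q$ interlace, and is $1$ if $p_k<q_1$. Let $t\in T_{\kappa^+}$ with $|t|\ge p_k$, and take $t'\in T_\omega$ of the same length. Then $S_tx_{\bar p}-S_{t'}x_{\bar p}\in\ker G$, so this vector has $\|\cdot\|_{(j)}$-norm at most $2/j$. Hence
$$\|G\psi(S_tx_{\bar p})-x_{\bar p}\|_\infty\le\|\psi(S_tx_{\bar p})-S_{t'}x_{\bar p}\|_{(j)}\le\frac{2L}j+\frac{2L}k\le\frac18.$$
Moreover, $\|\psi(S_tx_{\bar p})-\psi(S_tx_{\bar q})\|\le2jL/k\le1/8$ if $\bar p,\bar q$ interlace.

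Choose a map $\psi'$ with at most $\kappa$ values such that $\|\psi'(z)-\psi(z)\|\le1/8$ for all $z$. Colour $t$ by the function $\bar p\mapsto\psi'(S_tx_{\bar p})$, defined on the finite set of tuples with $p_k\le|t|$. The colours $\gamma_n$ given by Lemma \ref{pigeonhole} extend one another. Their union is a bounded map $f\colon[\N]^k\to Z_{\kappa^+}$ with $\|Gf(\bar p)-x_{\bar p}\|_\infty\le1/4$ for all $\bar p$, and with $\|f(\bar p)-f(\bar q)\|\le3/8$ for interlacing tuples. The first inequality gives $\|f(\bar p)-f(\bar q)\|\ge1/2$ whenever $p_k<q_1$. This contradicts (S2).
\end{proof}

\subsection{Diamond graphs with ordinal labels}
Choose a maximal $1$-separated subset of $Z'$ containing $0$, and extend it to a maximal $1$-separated subset $V_0$ of $Z$. Then $|V_0|=\kappa^+$. There is a map $\nu\colon Z\to V_0$ with $\|\nu(z)-z\|<1$ for all $z$ and $\nu(Z')\subset Z'$.

We build a graph in generations. The edges of generation $n$ have length $2^{-n}$, and each edge carries an ordinal label at most $\kappa^+$. The edges of generation $0$ join the distinct points of $V_0$ at distance at most $3$ in $Z$, and have label $\kappa^+$. To obtain generation $n+1$, we join the endpoints of each edge $e$ of generation $n$ by paths with new inner vertices, as follows.
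\begin{itemize}
\item If $e$ has label $\alpha>0$, we add for each $\beta<\alpha$ one path of two edges, both with label $\beta$.
\item If $e$ has label $0$, we add one path of three edges, all with label $\kappa^+$.
\end{itemize}
We keep the edges of all generations. Let $M$ be the completion of the set of all vertices under the path metric $d$. Applying $\nu$ to points along a segment in $Z$, we see that the graph is connected and that
\begin{equation}\label{net}
d(\nu(x),\nu(y))\le\|x-y\|+1\qquad(x,y\in Z).
\end{equation}
Let $V_n$ be the set of endpoints of edges of generation at most $n$. Each added path is at least as long as its parent edge, so it creates no shortcuts, and $V_n$ is $2^{-n}$-separated. There are $\kappa^+$ vertices, so $\dens M=\kappa^+$.

\begin{lemma}\label{nocurves}
Every Lipschitz map $[0,1]\to M$ is constant.
\end{lemma}
\begin{proof}
For an edge $e$ of generation $n$, let the \emph{cell} $C_e$ be the closure of the set of endpoints of $e$ and of all its descendants. Each new vertex is adjacent to an endpoint of its parent edge, so $C_e$ has diameter at most $3\cdot2^{-n}$. A path in the graph can leave $C_e$ only through an endpoint of $e$. Hence $C_e\cap V_n$ consists of these two endpoints, and $d(x,y)\ge d(x,V_n)+d(y,V_n)$ for $x,y$ in different cells of generation $n$. It follows that the sets $C_e\setminus V_n$, for $e$ of generation $n$, are open and partition $M\setminus V_n$.

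Consequently, an arc in $M$ is cut by its finitely many points in $V_n$ into subarcs, each contained in one cell of generation $n$. Say that an arc \emph{crosses} $e$ if it lies in $C_e$ and joins the endpoints of $e$. An arc of diameter greater than $6\cdot2^{-n}$ is cut into at least three subarcs, and a middle one crosses an edge. The image of a non-constant Lipschitz curve contains an arc of finite length. So it suffices to show that all crossing arcs have infinite length.

Let $\rho\in[1,\infty]$ be the infimum of $\operatorname{length}(\Gamma)/\operatorname{length}(e)$ over all edges $e$ and all arcs $\Gamma$ which cross $e$. If $e$ has generation $n$, then $V_{n+1}$ cuts such a $\Gamma$ into arcs which cross the edges of one of the paths added to $e$. If $e$ has label $0$, the ratio is therefore at least $3\rho/2$. If $e$ has label $\alpha>0$, the ratio is the mean of two ratios for edges with a smaller label. By transfinite induction, every ratio is at least $3\rho/2$. Thus $\rho=\infty$.
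\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(i) Let $\varphi\colon M\to M$ be $L$-Lipschitz, and let $D$ be a dense subset of $\varphi(M)$ with $|D|\le\kappa$. Let $e$ be an edge with label $\kappa^+$, length $\ell$ and endpoints $x_0,x_1$.

Given $t=(\beta_1,\dots,\beta_n)\in T_{\kappa^+}$, replace $e$ by its path with label $\beta_1$, then replace both edges of this path by their paths with label $\beta_2$, and so on. The resulting path defines an $\ell$-Lipschitz map $\Gamma_t$ from $I_n=2^{-n}\mathbb Z\cap[0,1]$ into $M$, with $\Gamma_t(0)=x_0$ and $\Gamma_t(1)=x_1$. If $t'$ extends $t$, then $\Gamma_{t'}$ extends $\Gamma_t$.

Colour $t$ by a map $I_n\to D$ which is uniformly within $2^{-n}$ of $\varphi\circ\Gamma_t$, and let $(\gamma_n)$ be given by Lemma \ref{pigeonhole}. For $n\le N$ and $x,y\in I_n$ we have
$$d(\gamma_n(x),\gamma_N(x))\le2^{1-n},\qquad d(\gamma_n(x),\gamma_n(y))\le L\ell|x-y|+2^{1-n}.$$
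Since $M$ is complete, the maps $\gamma_n$ converge on the dyadic rationals, and their limit extends to a Lipschitz curve from $\varphi(x_0)$ to $\varphi(x_1)$. Lemma \ref{nocurves} gives $\varphi(x_0)=\varphi(x_1)$.

The endpoints of an edge with label $0$ are joined by edges with label $\kappa^+$, and the endpoints of any other edge are joined by edges with label $0$. So $\varphi$ identifies the endpoints of every edge. The graph is connected and its vertices are dense in $M$, so $\varphi$ is constant.

(ii) Take $0\in V_0$ as the base point. Extend the inclusion $V_0\to Z$ generation by generation, sending the inner vertices of each added path to equally spaced points between the images of its ends. The endpoints of an edge of generation $n$ are sent to points at distance at most $3\cdot2^{-n}$. We thus obtain a $3$-Lipschitz map $\pi\colon M\to Z$.

The set $\delta(V_0\cap Z')$ spans a separable subspace of $\F(M)$. Let $P$ be a bounded projection of $\F(M)$ whose range contains it, and put
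$$\varphi=\widehat\pi\circ P\circ\delta\circ\nu\colon Z\to Z.$$
Then $\varphi=\nu$ on $Z'$. Together with \eqref{net}, this shows that $\varphi$ satisfies the hypotheses of Proposition \ref{largeBanach} with $L=3\|P\|$. Hence the range of $P$ has density character greater than $\kappa$.
\end{proof}

\begin{thebibliography}{DFJP74}

\bibitem[AF00]{AF00} S. A. Argyros and V. Felouzis, \emph{Interpolating hereditarily indecomposable Banach spaces}, J. Amer. Math. Soc. 13 (2000).

\bibitem[AH11]{AH11} S. A. Argyros and R. G. Haydon, \emph{A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem}, Acta Math. 206 (2011).

\bibitem[AM03]{AM03} S. A. Argyros and A. Manoussakis, \emph{An indecomposable and unconditionally saturated Banach space}, Studia Math. 159 (2003).

\bibitem[AT04]{AT04} S. A. Argyros and A. Tolias, \emph{Methods in the theory of hereditarily indecomposable Banach spaces}, Mem. Amer. Math. Soc. 170 (2004).

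\bibitem[BL00]{BL00} Y. Benyamini and J. Lindenstrauss, \emph{Geometric Nonlinear Functional Analysis, Vol. 1}, Amer. Math. Soc., 2000.

\bibitem[Bou80]{Bou80} J. Bourgain, \emph{On separable Banach spaces, universal for all separable reflexive spaces}, Proc. Amer. Math. Soc. 79 (1980).

\bibitem[DFJP74]{DFJP74} W. J. Davis, T. Figiel, W. B. Johnson and A. Pe{\l}czy\'nski, \emph{Factoring weakly compact operators}, J. Funct. Anal. 17 (1974).

\bibitem[GM93]{GM93} W. T. Gowers and B. Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. 6 (1993).

\bibitem[GMQ23]{GMQ23} A. J. Guirao, V. Montesinos and A. Quilis, \emph{On projectional skeletons and the Plichko property in Lipschitz-free Banach spaces}, arXiv:2305.08543.

\bibitem[HQ22a]{HQ22a} P. H\'ajek and A. Quilis, \emph{Lipschitz retractions and complementation properties of Banach spaces}, arXiv:2106.13554.

\bibitem[HQ22b]{HQ22b} P. H\'ajek and A. Quilis, \emph{A complete metric space without non-trivial separable Lipschitz retracts}, arXiv:2206.10279.

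\bibitem[HM82]{HM82} S. Heinrich and P. Mankiewicz, \emph{Applications of ultrapowers to the uniform and Lipschitz classification of Banach spaces}, Studia Math. 73 (1982).

\bibitem[Kal07]{Kal07} N. J. Kalton, \emph{Coarse and uniform embeddings into reflexive spaces}, Q. J. Math. 58 (2007).

\bibitem[Kal11]{Kal11} N. J. Kalton, \emph{Lipschitz and uniform embeddings into $\ell_\infty$}, Fund. Math. 212 (2011).

\bibitem[KSS18]{KSS18} P. Koszmider, S. Shelah and M. \'Swi\k{e}tek, \emph{There is no bound on sizes of indecomposable Banach spaces}, Adv. Math. 323 (2018).

\bibitem[KM81]{KM81} J.-L. Krivine and B. Maurey, \emph{Espaces de Banach stables}, Israel J. Math. 39 (1981).

\bibitem[Lin64]{Lin64} J. Lindenstrauss, \emph{On nonlinear projections in Banach spaces}, Michigan Math. J. 11 (1964).

\bibitem[Lin67]{Lin67} J. Lindenstrauss, \emph{On complemented subspaces of $m$}, Israel J. Math. 5 (1967).

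\bibitem[PS59]{PS59} A. Pe{\l}czy\'nski and Z. Semadeni, \emph{Spaces of continuous functions (III)}, Studia Math. 18 (1959).

\bibitem[PX87]{PX87} G. Pisier and Q. Xu, \emph{Random series in the real interpolation spaces between the spaces $v_p$}, Lecture Notes in Math. 1267, Springer, 1987.

\bibitem[Ray83]{Ray83} Y. Raynaud, \emph{Espaces de Banach superstables, distances stables et hom\'eomorphismes uniformes}, Israel J. Math. 44 (1983).

\bibitem[Sua26]{Sua26} J. Su\'arez, \emph{Separable $\mathcal L_\infty$-spaces with Kalton's property $Q$}, arXiv:2611.12764.

\bibitem[Trn72]{Trn72} V. Trnkov\'a, \emph{Non-constant continuous mappings of metric or compact Hausdorff spaces}, Comment. Math. Univ. Carolinae 13 (1972), 283--295.

\end{thebibliography}
\end{document}
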